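# A local–global principle for partition regularity of polynomials with exclusive linear variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly which polynomials having an exclusive variable of degree one in every monomial are partition regular over $\mathbb N$. The criterion is that an explicit one-variable polynomial has a positive real root and a nonzero root in every $\mathbb Q_p$. A rational root is not required. This replaces a sufficient condition of Luperi Baglini by a decidable necessary and sufficient condition on a larger class. It also completes the classification of the equations $ax+by=cw^mz^n$ begun by Farhangi and Magner. In particular, $16x+17y=wz^8$ is partition regular, which answers their question and disproves their conjecture.

## 1. Introduction

An equation or system is *partition regular* (PR) if every finite colouring of $\mathbb N=\{1,2,\dots\}$ admits a monochromatic solution. It is *injectively* PR if the solution can be chosen with pairwise distinct coordinates. A variable is *exclusive* if it occurs in only one monomial.

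The equations in which every monomial has an exclusive variable of degree one are
$$\sum_{i=1}^k a_i\,x_i\,M_i(y_1,\dots,y_m)=0. \tag{1}$$
Here $a_i\in\mathbb Z\setminus\{0\}$, and the $M_i$ are arbitrary monic monomials, possibly equal to $1$. Put $d_i=\deg M_i$. *Rado's condition* says that some nonempty subfamily of the $a_i$ has sum zero.

### Previous results

Rado [R] proved that his condition characterizes partition regularity when all $M_i=1$. Hindman [H] proved that $x_1+\dots+x_n=y_1\cdots y_m$ is PR.

Luperi Baglini [LB, Theorems 3.3 and 4.2] proved that (1), with $k\ge3$, is injectively PR if Rado's condition holds and the $i$th monomial has at least $\max(1,l_i)$ exclusive variables of degree one. Here $l_i$ is the largest amount by which the degree of a nonlinear variable in that monomial falls short of its degree in the whole polynomial. He asked for a decidable characterization of PR polynomials in the style of Rado.

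Further sufficient conditions were found by Di Nasso and Luperi Baglini [DL] and by Arruda and Luperi Baglini [AL]. Barrett, Lupini and Moreira [BLM] gave general necessary conditions involving real roots and, under a splitting hypothesis, $p$-adic roots. Other advances, such as [M] and [CLP], concern equations outside the class (1). For arbitrary polynomials, partition regularity over $\mathbb Z\setminus\{0\}$ is undecidable if Hilbert's tenth problem over $\mathbb Q$ is [FJM].

The sharpest classification I know for inhomogeneous equations of the form (1) is that of Farhangi and Magner [FM]. They settled $ax+by=cw^mz^n$ for $m,n\ge2$. For the remaining case
$$ax+by=cwz^n,\qquad T=\Big\{\frac ac,\ \frac bc,\ \frac{a+b}c\Big\}, \tag{2}$$
they proved the following.

- Equation (2) is PR over $\mathbb N$ if $T$ contains the $n$th power of a nonnegative rational.
- It is PR over $\mathbb Z\setminus\{0\}$ if $T$ contains the $n$th power of a rational. The converse holds for odd $n$.

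Their Conjecture 1 asserts this converse for all $n$, and also for systems of such equations. They left open $16x+17y=wz^8$, $33x+(2^{12}-33)y=wz^8$ and, over $\mathbb N$, $2x-8y=wz^3$. The first is listed again as an open problem in [FJM].

### New results

Let $v$ range over the primes and $\infty$. Put $K_p=\mathbb Q_p^\times$, $K_\infty=\mathbb R_{>0}$ and $\mathbb Q_\infty=\mathbb R$. For $B\subseteq[k]=\{1,\dots,k\}$ define
$$R_B(t)=\prod_{\emptyset\ne J\subseteq B}\ \sum_{i\in J}a_it^{d_i}.$$
Every element counts as a root of the zero polynomial.

**Theorem A.** *Equation (1) is partition regular if and only if $R_{[k]}$ has a root in $K_v$ for every $v$. In that case it is injectively partition regular, unless it has the form $aM(y)(x_1-x_2)=0$.*

Rado's condition says that $R_{[k]}(1)=0$. So Theorem A contains both theorems of [LB], and it needs only one exclusive variable per monomial. Its main content is that the root, and the subsum that vanishes there, may change from one place $v$ to another.

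We prove a version for systems. Partition $[k]$ into nonempty *blocks*, and consider
$$\sum_{i\in B}a_ix_iM_i(y)=0\qquad\text{for every block }B. \tag{3}$$
Different equations may share $y$-variables. A block $\{i,i'\}$ with $d_i\ne d_{i'}$ is called an *unbalanced binomial*.

**Theorem B.** *If no block is an unbalanced binomial, then (3) is PR if and only if, for every $v$, the polynomials $R_B$ have a common root in $K_v$. If some block is an unbalanced binomial, then (3) is PR if and only if they have a common root in $\mathbb Q_{>0}$.*

*A PR system (3) is injectively PR unless one of its equations has the form $aM(y)(x_i-x_{i'})=0$.*

Theorem A follows from Theorem B. Indeed, for a single unbalanced binomial the nonzero roots are the solutions of an equation $t^d=c$ with $d\neq0$. If this is solvable in every $K_v$, then $c>0$ and $d$ divides every valuation of $c$, so it is solvable in $\mathbb Q_{>0}$.

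**Corollary C.** *Partition regularity of (1) and of (3) is decidable.*

**Corollary D.** *Let $a,b,c$ be nonzero integers. Equation (2) is PR over $\mathbb N$ if and only if $T$ contains a positive number and, for every prime $p$, the $n$th power of an element of $\mathbb Q_p$. It is PR over $\mathbb Z\setminus\{0\}$ if and only if $T$ contains an $n$th power in every $\mathbb Q_v$. In particular, the equations*
$$16x+17y=wz^8,\qquad 33x+(2^{12}-33)y=wz^8,$$
$$8x+9y=34wz^2,\qquad 2x-8y=wz^3$$
*are injectively PR over $\mathbb N$. Each of the first three disproves Conjecture 1 of* [FM].

The hypothesis on exclusive linear variables cannot be dropped, even for one monomial. The equation $x+y=w^2z^3$ satisfies Rado's condition but is not PR [FM, Theorem 1(i)].

### Method

For fixed $y$, equation (1) is linear in $x$, and we count its monochromatic solutions by the circle method. Averaging $y$ with a dilation-invariant mean removes the minor arcs. The major arcs involve only finitely many places, and there a single suitably chosen rational number can stand in for the different local roots. A Ramsey lemma gives $x$ and $y$ the same colour.

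Averaging a multiplicative action along additive progressions is an idea of Frantzikinakis and Host [FH], developed in [FKM] and [F]. Inequality (5) below is a form of Elliott's dual Turán–Kubilius inequality [E]. Section 5 adapts the Daboussi–Kátai argument [K]. Lemma 3 uses standard central-set methods [HS]. The necessity proof is in the spirit of [R] and [BLM].

Throughout, $G$ is the discrete multiplicative group $\mathbb Q_{>0}$. We write $\operatorname{Av}$ for the average over a finite set, $e(\theta)=e^{2\pi i\theta}$, and $\|\theta\|_{\mathbb T}$ for the distance from $\theta$ to $\mathbb Z$.

## 2. Necessity

**Lemma 1.** *Let $K$ be $G$ or some $K_v$, and let $\widehat K$ be its group of continuous unitary characters. Let $\tau:\widehat K\to S^1$ be a homomorphism, not assumed continuous. Suppose there are an integer $d\ne0$ and $\rho\in K$ with $\tau(\chi)^d=\chi(\rho)$ for all $\chi$. Then $\tau$ is evaluation at a point of $K$.*

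*Proof.* The $d$th power map of $K$ is open and has a finite kernel $\mu$. If $\chi$ is trivial on the open subgroup of $d$th powers, then $\chi(\rho)=\tau(\chi^d)=1$. Hence $\rho=s^d$ for some $s\in K$.

The homomorphism $\tau'(\chi)=\tau(\chi)/\chi(s)$ is trivial on every $\chi^d$. Each character $\psi$ trivial on $\mu$ has this form: define $\chi(u^d)=\psi(u)$ and extend $\chi$ to $K$. So $\tau'$ factors through the surjection $\widehat K\to\widehat\mu$, and is evaluation at some $\zeta\in\mu$. Thus $\tau$ is evaluation at $s\zeta$. ∎

Suppose (3) is PR. Choose a monochromatic solution for each finite partition of $\mathbb N$. This gives a net, directed by refinement. By Tychonoff's theorem, pass to a subnet on which $\chi(x_1)$ converges for every $\chi\in\widehat G$, and call the limit $\tau(\chi)$. Then $\tau$ is a homomorphism.

Given a partition of $S^1$ into short arcs, the partitions of $\mathbb N$ eventually refine its preimage under $\chi$. So every $\chi(x_i)$ and every $\chi(y_s)$ also tends to $\tau(\chi)$.

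Fix $v$ and pass to a further subnet with two properties. In each block $B$, a fixed index $i_B$ maximizes $|x_iM_i(y)|_v$. Also, the limits
$$\rho_i=\lim\frac{x_iM_i(y)}{x_{i_B}M_{i_B}(y)}\in\mathbb Q_v\qquad(i\in B)$$
exist. The set $J_B=\{i\in B:\rho_i\ne0\}$ contains $i_B$. Characters of $K_v$ restrict to characters of $G$, so
$$\sum_{i\in J_B}a_i\rho_i=0,\qquad \chi(\rho_i)=\tau(\chi)^{d_i-d_{i_B}}\quad(i\in J_B,\ \chi\in\widehat{K_v}). \tag{4}$$

If $\tau$ acts on $\widehat{K_v}$ as evaluation at some $t\in K_v$, then $\rho_i=t^{d_i-d_{i_B}}$ for $i\in J_B$. So $t$ is a common root of the $R_B$. Otherwise Lemma 1 shows that all the exponents in (4) are zero. Then $\rho_i=1$ for $i\in J_B$, and $1$ is a common root.

Finally, suppose $\{i,i'\}$ is an unbalanced binomial. Its equation shows that $-a_{i'}/a_i\in G$ and that $\tau(\chi)^{d_i-d_{i'}}=\chi(-a_{i'}/a_i)$ for all $\chi\in\widehat G$. By Lemma 1, $\tau$ is evaluation at some $t_0\in G$. By the previous paragraph, $t_0$ is a common root. This proves necessity in Theorem B.

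## 3. An invariant mean and a Ramsey lemma

The group $G$ acts by dilation on its Stone–Čech compactification $\beta G$. The set $\bigcap_{h\in\mathbb N}\overline{h\mathbb N}$ is nonempty, closed and invariant. Choose a minimal nonempty closed invariant subset $Y$ of it. Since $G$ is abelian, $Y$ carries an invariant probability measure. Integration gives a mean $\mathbb E_x$ on all bounded functions on $G$, with
$$\mathbb E_xf(gx)=\mathbb E_xf(x)\quad(g\in G),\qquad \mathbb E_x1_{h\mathbb N}(x)=1\quad(h\in\mathbb N).$$
The mean of a set is the mean of its indicator.

We use the same mean in other variables. For $z\in G^m$ we write $\mathbb E_z=\mathbb E_{z_1}\cdots\mathbb E_{z_m}$. Iterated means are dilation invariant in each variable, and they satisfy the Cauchy–Schwarz and Jensen inequalities. We never interchange two means.

"For almost all $N$" means "for all positive multiples $N$ of some fixed integer". Only such $N$ matter under $\mathbb E_N$. So we may assume that $N$ is as large and as divisible as any previously fixed parameters require.

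**Lemma 2.** *Let $C\subseteq\mathbb N$ have positive mean. Every homogeneous linear equation with at least three terms that satisfies Rado's condition has injective solutions in $C$ with all coordinates arbitrarily large.*

*Proof.* Such an equation is injectively PR [R, HL]. The clopen set $\overline C$ meets $Y$, so finitely many of its dilates cover $Y$. Thus $A=\bigcup_{g\in E}g^{-1}C$ has mean $1$ for some finite $E\subset G$.

By compactness, choose $L$ such that every $|E|$-colouring of $[L]$ has an injective monochromatic solution. There are arbitrarily large $x$ with $x,2x,\dots,Lx\in A$. Colour $n\le L$ by some $g\in E$ with $gxn\in C$, and multiply a solution of colour $g$ by $gx$. ∎

**Lemma 3.** *Fix $M_1,\dots,M_k$ and a number of colours. There are $W\in\mathbb N$ and $0<\delta<1$ with the following property. For every colouring of $G$ with that many colours, and all $t,\gamma_1,\dots,\gamma_k\in G$, there are a colour class $C$, an integer $1\le j\le W$, and a set $Z\subseteq G^m$ of mean at least $\delta$, such that every $z\in Z$ satisfies*
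$$tz_1,\dots,tz_m\in C,\qquad \mathbb E_x\prod_{i=1}^k1_C\Big(\frac{x\gamma_i^j}{M_i(z)}\Big)\ge\delta .$$

It is essential that $W$ and $\delta$ do not depend on $t$ or on the $\gamma_i$.

*Proof.* Let $\Gamma$ be the free abelian group, written multiplicatively, on symbols $\mathbf g_1,\dots,\mathbf g_k,\mathbf w_1,\mathbf w_2,\dots$. Call an element *monic of level $n$* if it is $\mathbf w_n$ times an element of the subgroup generated by the $\mathbf g_i$ and $\mathbf w_1,\dots,\mathbf w_{n-1}$.

A *configuration* consists of an integer $j\ge1$ and monic elements $\zeta_1,\dots,\zeta_m,\xi$ of strictly increasing levels. Its *points* are the $\zeta_s$ and the elements $\xi\mathbf g_i^j/M_i(\zeta)$. We first show that every finite colouring of $\Gamma$ has a configuration whose points all have the same colour.

Let $V_n$ be the set of monic elements of level at least $n$. For each $g\in\Gamma$ we have $gV_{n'}\subseteq V_n$ when $n'$ is large. So $\bigcap_n\overline{V_n}$ is a left ideal of $\beta\Gamma$, and it contains a minimal idempotent $\mathcal U$. Let $C'\in\mathcal U$ be a colour class. We use two standard facts.

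- The Galvin–Glazer construction [HS, Theorem 5.8] gives $u_1,u_2,\dots$ with all products of finitely many distinct terms in $C'$. Each term is chosen freely from a member of $\mathcal U$, so we may take the $u_n$ monic of strictly increasing levels.
- Since $\mathcal U$ is minimal, $A=\{g:g^{-1}C'\in\mathcal U\}$ is syndetic [HS, Theorem 4.39]. That is, $\Gamma=E^{-1}A$ for some finite $E$.

Put $h_i(n)=\mathbf g_i/M_i(u_{mn+1},\dots,u_{mn+m})$. Colour a word $\omega\in[k]^L$ by an element $g'\in E$ with $g'\prod_{n\le L}h_{\omega_n}(n)\in A$. For large $L$, the Hales–Jewett theorem gives a monochromatic combinatorial line. Hence there are a nonempty $\alpha\subseteq[L]$ and $g\in\Gamma$ with $g\prod_{n\in\alpha}h_i(n)\in A$ for all $i$.

Set $j=|\alpha|$ and $\zeta_s=\prod_{n\in\alpha}u_{mn+s}\in C'$. The $\zeta_s$ are monic of increasing levels, and $g\mathbf g_i^j/M_i(\zeta)\in A$ for all $i$. So the set of $\xi'$ with $\xi'g\mathbf g_i^j/M_i(\zeta)\in C'$ for all $i$ belongs to $\mathcal U$. Choose such a $\xi'$ that is monic of sufficiently high level, and put $\xi=g\xi'$. This is the required configuration.

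By compactness, a finite family of configurations suffices for all colourings with the given number of colours. Let $W$ be the largest $j$ in the family. Let $1/(2\delta)$ be the number of pairs consisting of a colour and a member of the family. Suppose the family involves only $\mathbf w_1,\dots,\mathbf w_{L'}$.

For $w\in G^{L'}$, let $\varphi:\Gamma\to G$ be a homomorphism with $\mathbf g_i\mapsto\gamma_i$ and $\mathbf w_n\mapsto w_n$ for $n\le L'$. Give $g\in\Gamma$ the colour of $t\varphi(g)$. For every $w$, some member of the family is monochromatic. Hence, for some colour class $C$ and some configuration,
$$\mathbb E_{w_1}\cdots\mathbb E_{w_{L'}}\prod_s1_C(t\varphi(\zeta_s))\prod_i1_C\Big(\frac{t\varphi(\xi)\gamma_i^j}{M_i(\varphi(\zeta))}\Big)\ge2\delta .$$

Evaluate this from the inside out. Variables above the level of $\xi$ do not occur. The variable at the level of $\xi$ occurs only in $\varphi(\xi)$, to the first power, so by invariance we may replace $t\varphi(\xi)$ by a new variable $x$. After taking $\mathbb E_x$, what remains is a function of the $\varphi(\zeta_s)$ alone. Repeating the argument for $\zeta_m,\dots,\zeta_1$ gives
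$$\mathbb E_z\Big[\prod_s1_C(tz_s)\cdot\mathbb E_x\prod_i1_C\big(x\gamma_i^j/M_i(z)\big)\Big]\ge2\delta.$$
Let $Z$ be the set where the bracket is at least $\delta$. ∎

## 4. Averages over progressions

Fix a finite colouring of $G$. Let $F(x)$ be the vector of the indicators of its colour classes, so $|F(x)|=1$ in the Euclidean norm.

A *cell* is a triple $\mathsf c=(q,r,I)$, where $q\in\mathbb N$, $r\in\mathbb Z/q\mathbb Z$, and $I$ is a nonempty interval $(\lambda,\lambda']$ with positive rational endpoints. Put
$$\mathsf c(N)=\{n\in\mathbb N:n\equiv r \ (\mathrm{mod}\ q),\ n/N\in I\},\qquad \Phi_{\mathsf c}(N,x)=\operatorname{Av}_{n\in\mathsf c(N)}F(xn).$$
We use the seminorm $\|\Psi\|=(\mathbb E_N\mathbb E_x|\Psi(N,x)|^2)^{1/2}$. The operators $T_u\Psi(N,x)=\Psi(N,ux)$, for $u\in G$, preserve it.

Let $\sigma=\sup_{\mathsf c}\|\Phi_{\mathsf c}\|\le1$. Call $\mathsf c$ *$\varepsilon$-extremal* if $\|\Phi_{\mathsf c}\|\ge\sigma-\varepsilon^2/2$.

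A *refinement* of $\mathsf c$ is the family of cells $\mathsf d$ obtained by splitting the residue class modulo a multiple of $q$ and splitting $I$ into equal intervals. For almost all $N$, the sets $\mathsf d(N)$ partition $\mathsf c(N)$ into parts of equal size. Therefore
$$\operatorname{Av}_{\mathsf d}\|\Phi_{\mathsf d}-\Phi_{\mathsf c}\|^2=\operatorname{Av}_{\mathsf d}\|\Phi_{\mathsf d}\|^2-\|\Phi_{\mathsf c}\|^2\le 2(\sigma-\|\Phi_{\mathsf c}\|).$$
This proves the following.

**Lemma 4.** *Every refinement of $\mathsf c$ contains a cell $\mathsf d$ with $\|\Phi_{\mathsf d}\|\ge\|\Phi_{\mathsf c}\|$. If $\mathsf c$ is $\varepsilon$-extremal, every refinement satisfies $\operatorname{Av}_{\mathsf d}\|\Phi_{\mathsf d}-\Phi_{\mathsf c}\|\le\varepsilon$.*

Next let $\mathcal P$ be a finite set of primes. Consider an arithmetic progression whose difference is coprime to these primes and whose length is divisible by their product. On it, the functions $\ell1_{\ell\mid n}-1$, for $\ell\in\mathcal P$, are orthogonal and have mean square $\ell-1$. For any scalar or vector function with $|g|\le1$, Bessel's inequality gives
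$$\sum_{\ell\in\mathcal P}\frac1\ell\,\Big|\operatorname{Av}_{n:\ \ell\mid n}g(n)-\operatorname{Av}_ng(n)\Big|^2\le1. \tag{5}$$

Fix $q$ and $I$. Let $G^{(q)}$ be the group of positive rationals whose numerator and denominator are coprime to $q$. Let $g\mapsto g^*$ be the homomorphism $G\to G^{(q)}$ that deletes the primes dividing $q$. For $u\in G^{(q)}$ define
$$D(u)=\max_{r\bmod q}\big\|\Phi_{(q,ur,uI)}-T_u\Phi_{(q,r,I)}\big\|.$$
Replacing $I$ by $\lambda I$, with $\lambda\in G$, amounts to replacing $N$ by $\lambda N$, so it does not change $D$. It follows that
$$D(uu')\le D(u)+D(u'),\qquad D(u^{-1})=D(u). \tag{6}$$
Comparing the two progressions directly also gives, for $\lambda,u\in G$ with $|\lambda/u-1|\le1/2$,
$$\|\Phi_{(q,r,\lambda I)}-\Phi_{(q,r,uI)}\|=O_I(|\lambda/u-1|). \tag{7}$$

**Lemma 5.** *Let $S$ consist of $\infty$ and the primes dividing $q$. For every $\eta>0$, the set $\{g\in G:D(g^*)<\eta\}$ is dense in $\prod_{v\in S}K_v$.*

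*Proof.* For a prime $\ell\nmid q$, the average of $F(xn)$ over the multiples of $\ell$ in $(q,r,I)(N)$ is $T_\ell\Phi_{(q,r/\ell,I/\ell)}(N,x)$. Apply (5), take means, and sum over $r$. Since $D(\ell^{-1})=D(\ell)$ and $\mathcal P$ is arbitrary, we get
$$\sum_{\ell\nmid q}D(\ell)^2/\ell\le q.$$
Call $\ell\nmid q$ *good* if $D(\ell)<\eta/2$. The primes that are not good have a convergent sum of reciprocals.

Multiplying $g$ by a power of a prime dividing $q$ does not change $g^*$. So it suffices to approximate points whose components at the primes $p\mid q$ are units. By (6) and the Chinese remainder theorem, it is enough to prove the following. Given $L\in\mathbb N$, a unit $b$ modulo $q^L$, and reals $\rho>0$ and $\kappa>1$, there are good primes $\ell\equiv b$ and $\ell'\equiv1\pmod{q^L}$ with $\rho/\kappa<\ell/\ell'<\rho\kappa$.

Consider the primes $\ell\equiv b$ in $(\rho\kappa^n,\rho\kappa^{n+1}]$ and the primes $\ell'\equiv1$ in $(\kappa^n,\kappa^{n+1}]$. By the prime number theorem in arithmetic progressions, each of these two sets has reciprocal sum $\gg1/n$ for large $n$. If for every large $n$ one of them contained no good prime, the primes that are not good would have a divergent reciprocal sum. So for some $n$ both contain a good prime. ∎

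## 5. A minor arc estimate

Fix $f:G\to[0,1]$, and put
$$A(N,x,\theta)=\frac1N\sum_{n=1}^Nf(xn)e(n\theta).$$
For $u\in\mathbb N$ define
$$\Delta(u)=\mathbb E_N\mathbb E_x\sup_\theta\big(|A(N,x,\theta)|-|A(N/u,ux,u\theta)|\big)_+ .$$
Invariance in $N$ and $x$ gives $\Delta(uu')\le\Delta(u)+\Delta(u')$.

**Lemma 6.** *The sum of $\Delta(\ell)^5/\ell$ over all primes $\ell$ is at most $64\pi$.*

*Proof.* Fix a finite set $\mathcal P$ of primes, a multiple $N$ of their product, and $x\in G$. Let $g_\ell(\theta)$ be the positive part in the definition of $\Delta(\ell)$.

By (5), $\sum_{\ell\in\mathcal P}g_\ell(\theta)^2/\ell\le1$. Also $g_\ell(\theta)\le|A(N,x,\theta)|$. So Parseval's identity gives
$$\sum_{\ell\in\mathcal P}\frac N\ell\int_0^1g_\ell^4\,d\theta\le N\int_0^1|A(N,x,\theta)|^2d\theta\le1.$$
The function $g_\ell$ is $4\pi N$-Lipschitz. If its maximum is $s$, it is at least $s/2$ on an arc of length $s/(4\pi N)$. Hence $N\int g_\ell^4\ge s^5/(64\pi)$. Take means and apply Jensen's inequality. ∎

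**Lemma 7.** *Let $M(z)$ be a nonconstant monic Laurent monomial, $w\in G$ and $\kappa>0$. There is $H$ with the following property. Let $\mu_{N,x}$ be positive measures on $\mathbb R/\mathbb Z$ of mass at most $1$, independent of $z$, and carried by*
$$\{\theta:\|h\theta\|_{\mathbb T}>H/N\text{ for all integers }1\le h\le H\}.$$
*Then*
$$\mathbb E_z\mathbb E_N\mathbb E_x\int|A(N,xwM(z),\theta)|\,d\mu_{N,x}(\theta)\le\kappa .$$

*Proof.* Some variable $z_s$ has exponent $\pm d$ in $M$, with $d\ge1$. By Lemma 6, the primes with $\Delta(\ell)\le\kappa/(2d)$ have a divergent reciprocal sum. So the number of them in an interval $[P,2P]$ is unbounded as $P$ varies. Choose a set $\mathcal P\subseteq[P,2P]$ of such primes with $2^d/|\mathcal P|\le\kappa^2/8$. Then choose $H\ge(2P)^d$ with $(4P)^d/H\le\kappa^2/8$.

Write $x'=xwM(z)$. For $\ell\in\mathcal P$, the substitution $z_s\mapsto z_s\ell^{\mp1}$ replaces $x'$ by $x'\ell^{-d}$ and leaves $\mu_{N,x}$ unchanged. Now use $\Delta(\ell^d)\le\kappa/2$ and invariance in $x$, and average over $\ell$. This shows that the quantity to be estimated is at most
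$$\frac\kappa2+\mathbb E_z\mathbb E_N\mathbb E_x\int\operatorname{Av}_{\ell\in\mathcal P}|A(N/\ell^d,x',\ell^d\theta)|\,d\mu_{N,x}(\theta).$$

We bound the integrand pointwise. For $1\le n\le N/P^d$, put
$$\psi_\ell(n)=\frac{\ell^d}N1_{n\le N/\ell^d}\,e(\ell^dn\theta).$$
For suitable unimodular $c_\ell$, the integrand equals $\sum_nf(x'n)\operatorname{Av}_\ell c_\ell\psi_\ell(n)$. By Cauchy–Schwarz, its square is at most
$$\frac N{P^d}\operatorname{Av}_{\ell,\ell'}\Big|\sum_n\psi_\ell(n)\overline{\psi_{\ell'}(n)}\Big|.$$
For $\ell=\ell'$ the inner sum is at most $(2P)^d/N$. For $\ell\ne\ell'$ it is a geometric sum with $\|(\ell^d-\ell'^d)\theta\|_{\mathbb T}>H/N$, so its modulus is at most $(2P)^{2d}/(NH)$. The square of the integrand is therefore at most $2^d/|\mathcal P|+(4P)^d/H\le\kappa^2/4$. ∎

## 6. Counting solutions

Let $C$ be a colour class and $f=1_C$. Write $\phi_{\mathsf c}$ for the coordinate of $\Phi_{\mathsf c}$ corresponding to $C$.

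**Proposition 8.** *Let $k\ge3$, and let $b_1,\dots,b_k$ be nonzero integers, any $k-1$ of which have greatest common divisor $1$. Let $\mathsf c_i=(q,r_i,\lambda_iI)$ be $\varepsilon$-extremal cells with*
$$\sum_ib_ir_i\equiv0\pmod q,\qquad\sum_ib_i\lambda_i=0.$$
*Let $w_i\in G$, and let the monomials $M_1,\dots,M_k$ be not all equal. Put $X_i=xw_i/M_i(z)$ and*
$$\mathcal S(N)=\Big\{n\in\prod_i\mathsf c_i(N):\sum_ib_in_i=0\Big\},\qquad \Lambda(z,N,x)=\operatorname{Av}_{n\in\mathcal S(N)}\prod_if(X_in_i).$$
*Then $|\mathcal S(N)|\asymp N^{k-1}$ for almost all $N$, and*
$$\mathbb E_z\mathbb E_N\mathbb E_x\Big|\Lambda-\prod_i\phi_{\mathsf c_i}(N,X_i)\Big|\le2k^2\varepsilon.$$

*Proof.* Abbreviate $\mathbb E=\mathbb E_z\mathbb E_N\mathbb E_x$ and $\phi_i=\phi_{\mathsf c_i}(N,X_i)$. We use two integer parameters $V$ and $Q$, with $q\cdot V!$ dividing $Q$. Implied constants may depend on the $b_i$ and the cells, but not on $V,Q,z,N,x$. All estimates are for almost all $N$.

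**Step 1: the distribution of solutions.** Let $U_i$ be independent random variables, uniform on $\lambda_iI$. For $J\subseteq[k]$ with $|J|\ge k-1$, let $\rho_J$ be the continuous density of $\sum_{i\in J}b_iU_i$. For an integer $s\equiv\sum_{i\in J}b_ir_i\pmod q$, the number of solutions of $\sum_{i\in J}b_in_i=s$ with $n_i\in\mathsf c_i(N)$ is
$$\frac qN\,\rho_J(s/N)\prod_{i\in J}|\mathsf c_i(N)|+O(N^{|J|-2}), \tag{8}$$
uniformly in $s$.

To see this, write $n_i=r_i+qn_i'$. We are counting a coset of the lattice $\{n'\in\mathbb Z^J:\sum b_in_i'=0\}$ inside a hyperplane section of a box with sides $O(N)$. Since $(b_i)_{i\in J}$ is primitive, the coset is nonempty and the lattice has covolume $(\sum_{i\in J}b_i^2)^{1/2}$. The main term in (8) is the volume of the section divided by this covolume. The error is the usual boundary term.

Put $L_i=|b_i|\lambda_i|I|$ and $L=\sum L_i$. Since $\sum b_i\lambda_i=0$, the density $\rho_{[k]}$ is even. It is also log-concave and supported on an interval of length $L$. Hence $\rho_{[k]}(0)\ge1/L$, and $|\mathcal S(N)|\asymp N^{k-1}$.

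The same relation gives $L_i\le L/2$ for each $i$. So some $i'\ne i$ has $L_{i'}\ge L/(2k-2)$, and $\rho_{[k]\setminus\{i\}}\le1/L_{i'}\le(2k-2)/L$. By (8),
$$\#\{n\in\mathcal S(N):n_i=a\}\le2k\,\frac{|\mathcal S(N)|}{|\mathsf c_i(N)|}\qquad(a\in\mathsf c_i(N)). \tag{9}$$

**Step 2: a smoothed count.** Define $f_i:\mathbb Z\to[0,1]$ by $f_i(n)=f(X_in)$ on $\mathsf c_i(N)$ and $f_i=0$ elsewhere. Let $\nu$ be the uniform probability measure on the multiples of $Q$ in $[0,N/Q)$. Put
$$\Lambda'=\frac1{|\mathcal S(N)|}\sum_{\substack{n\in\mathbb Z^k\\ \sum b_in_i=0}}\ \prod_i(f_i*\nu)(n_i).$$
The support of $f_i*\nu$ has only $O(N/Q)$ points outside $\mathsf c_i(N)$. So restricting the sum to $\mathcal S(N)$ changes $\Lambda'$ by $O(1/Q)$. By (9),
$$\Big|\Lambda'-\prod_i\phi_i\Big|\le2k\sum_i\operatorname{Av}_{n\in\mathsf c_i(N)}|(f_i*\nu)(n)-\phi_i|+O(1/Q).$$

Refine $\mathsf c_i$ into cells $\mathsf d$ of modulus $Q$, splitting its interval into $Q^2$ equal parts. Let $\tilde f_i$ equal $\phi_{\mathsf d}(N,X_i)$ on each $\mathsf d(N)$, and $0$ elsewhere. Then $f_i-\tilde f_i$ has sum zero on each $\mathsf d(N)$, and $|\mathsf d(N)|=O(N/Q^3)$.

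A progression of difference $Q$ meets at most two of the sets $\mathsf d(N)$ without containing them. Since $\nu$ is uniform on $N/Q^2$ points, it follows that $|(f_i-\tilde f_i)*\nu|=O(1/Q)$ everywhere.

Convolution with $\nu$ does not increase the $\ell^1$ norm, and it changes $1_{\mathsf c_i(N)}$ by $O(N/Q)$ in that norm. Applying the first fact to $\tilde f_i-\phi_i1_{\mathsf c_i(N)}$, we obtain
$$\operatorname{Av}_{n\in\mathsf c_i(N)}|(f_i*\nu)(n)-\phi_i|\le\operatorname{Av}_{\mathsf d}|\phi_{\mathsf d}(N,X_i)-\phi_i|+O(1/Q).$$
By Lemma 4 and invariance in $x$, the average on the right has mean at most $\varepsilon$. Thus
$$\mathbb E\Big|\Lambda'-\prod_i\phi_i\Big|\le2k^2\varepsilon+O(1/Q). \tag{10}$$

**Step 3: major arcs.** Write $\hat g(\theta)=\sum_ng(n)e(n\theta)$. Then
$$\Lambda-\Lambda'=\frac1{|\mathcal S(N)|}\int_0^1\prod_i\hat f_i(b_i\alpha)\Big(1-\prod_i\hat\nu(b_i\alpha)\Big)d\alpha .$$
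Let $\mathfrak M$ be the set of $\alpha$ with $\|h\alpha\|_{\mathbb T}\le V/N$ for some integer $1\le h\le V$. Its measure is at most $2V^2/N$.

Each $n$ in the support of $\nu$ is divisible by every such $h$ and is at most $N/Q$. So $\|n\alpha\|_{\mathbb T}\le V/Q$ on $\mathfrak M$, and $\hat\nu(b_i\alpha)=1+O(V/Q)$ there. Since $|\hat f_i|=O(N)$, the contribution of $\mathfrak M$ is $O(V^3/Q)$.

**Step 4: minor arcs.** Relabel so that $M_1\ne M_2$. Bound $\hat f_i$ trivially for $i\ge4$. Then apply Cauchy–Schwarz, Parseval's identity for $f_3$, and the bound $|\hat f_2|^2\ll N|\hat f_2|$. The complement of $\mathfrak M$ contributes $O(\Xi_V^{1/2})$, where
$$\Xi_V=\int_{\alpha\notin\mathfrak M}\frac{|\hat f_2(b_2\alpha)|}N\cdot\frac{|\hat f_1(b_1\alpha)|^2}N\,d\alpha .$$
This quantity does not depend on $Q$. We claim that $\mathbb E\,\Xi_V\to0$ as $V\to\infty$.

Substitute $x\mapsto xM_1(z)/w_1$ in the innermost mean. Then $X_1=x$ and $X_2=xwM(z)$, where $w=w_2/w_1$ and $M=M_1/M_2$ is nonconstant. The measure $N^{-1}|\hat f_1(b_1\alpha)|^21_{\alpha\notin\mathfrak M}\,d\alpha$ now depends only on $(N,x)$. It has mass $O(1)$ by Parseval's identity.

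Detecting the residue class of $\mathsf c_2$ with additive characters gives
$$\frac{|\hat f_2(b_2\alpha)|}N\ll\sum_\lambda\sum_{s=0}^{q-1}|A(\lambda N,X_2,b_2\alpha+s/q)|,$$
where $\lambda$ runs over the two endpoints of $\lambda_2I$.

Fix $\lambda$ and $s$, and put $\theta=b_2\alpha+s/q$. Given $H$, suppose $V\ge qH\max(|b_2|,1/\lambda)$. For $\alpha\notin\mathfrak M$ and $1\le h\le H$,
$$\|h\theta\|_{\mathbb T}\ge\frac1q\|qhb_2\alpha\|_{\mathbb T}>\frac V{qN}\ge\frac H{\lambda N}.$$
Push the measure forward under $\alpha\mapsto\theta$, divide it by a constant, and substitute $N\mapsto N/\lambda$. Lemma 7 then applies and proves the claim.

Combining this with (10) and Step 3, we get
$$\mathbb E\Big|\Lambda-\prod_i\phi_i\Big|\le2k^2\varepsilon+O(V^3/Q)+O\big((\mathbb E\,\Xi_V)^{1/2}\big).$$
Let $Q\to\infty$ and then $V\to\infty$. ∎

## 7. Sufficiency

Assume the root condition of Theorem B. For each $v$, choose a common root $t_v\in K_v$. If there is an unbalanced binomial, take all the $t_v$ equal to a common root $t_0\in G$. For each block $B$, choose a nonempty $J_{B,v}\subseteq B$ with
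$$\sum_{i\in J_{B,v}}a_it_v^{d_i}=0.$$
In particular, no block is a singleton. Call $B$ a *main block* if $|B|\ge3$ and the $M_i$, for $i\in B$, are not all equal.

Take a finite colouring of $\mathbb N$, and extend it to $G$ by giving $G\setminus\mathbb N$ a new colour.

### Choice of parameters

Let $W$ and $\delta$ be given by Lemma 3, and put $\varepsilon=\delta^{k+1}/(5k^2)$. Choose a cell $\mathsf c=(q,r,I)$ with
$$\|\Phi_{\mathsf c}\|\ge\sigma-\varepsilon^2/4.$$
By Lemma 4, we may assume that $q$ is divisible by $2$, by every $a_i$, and by the numerator and denominator of $t_0$ if it is defined. Define $S$, $D$ and $g^*$ as in Section 4, using this $q$ and $I$.

By (7), there is $0<\eta<1/q$ such that, for $u\in G^{(q)}$ and $\lambda\in G$,
$$D(u)\le\eta\ \text{ and }\ |\lambda/u-1|\le\eta\quad\Longrightarrow\quad\|\Phi_{(q,ur,\lambda I)}-T_u\Phi_{\mathsf c}\|\le\varepsilon^2/4. \tag{11}$$

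Use Lemma 5 to choose $t,\gamma_1,\dots,\gamma_k\in G$, with $D(t^*)$ and all $D(\gamma_i^*)$ small, as follows.

- The number $t$ is close to $t_v$ at every $v\in S$. If $t_0$ is defined, take $t=t_0$, so that $t^*=1$.
- If $i$ lies in a main block $B$ and $v\in S$, then in $\mathbb Q_v$ the number $\gamma_i$ is close to $1$ when $i\in J_{B,v}$, and close to $0$ otherwise. This is possible because $0$ lies in the closure of $K_v$.
- For all other $i$, take $\gamma_i=1$.

For $1\le j\le W$ put $g_i=t^{d_i}\gamma_i^j$. Let $B$ be a main block and $v\in S$. As the approximations improve, the vector $(a_ig_i)_{i\in B}$ tends in $\mathbb Q_v^B$ to $(a_it_v^{d_i}1_{i\in J_{B,v}})_{i\in B}$. This limit is nonzero and has sum zero. Using (6) as well, we can therefore arrange that
$$D(g_i^*)\le\eta\quad(i\in B),\qquad\Big|\sum_{i\in B}a_ig_i\Big|_v\le\eta\max_{i\in B}|a_ig_i|_v \tag{12}$$
for all main blocks $B$, all $v\in S$ and all $1\le j\le W$.

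Now apply Lemma 3 to obtain $C$, $j$ and $Z$. Put
$$F_z(x)=\prod_{i=1}^k1_C\big(x\gamma_i^j/M_i(z)\big),$$
so that $\mathbb E_xF_z(x)\ge\delta$ for $z\in Z$. The class $C$ has positive mean, so $C\subseteq\mathbb N$.

For a nonconstant monic Laurent monomial $M$, the set $\{z:M(z)=1\}$ has infinitely many disjoint dilates, so it has mean zero. Remove finitely many such sets from $Z$. We may then assume that each $z\in Z$ has distinct coordinates, and that $M_i(z)\ne M_{i'}(z)$ whenever $M_i\ne M_{i'}$.

We will take $y=(tz_1,\dots,tz_m)\in C^m$ for a single $z\in Z$. For each block we will then find a solution $(x_i)_{i\in B}$ in $C$ whose coordinates are all arbitrarily large.

### Main blocks

Let $B$ be a main block. For $i\in B$ put $u_i=g_i^*$. The rationals $a_ig_i/u_i$ involve only primes dividing $q$. Choose $\beta\in G$ so that the numbers
$$b_i=\beta a_ig_i/u_i\qquad(i\in B)$$
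are integers with greatest common divisor $1$. All their prime factors divide $q$.

For a prime $p\mid q$ we have $\max_i|b_iu_i|_p=1$. So (12) gives $|\sum b_iu_i|_p<1/q\le|q|_p$. Hence
$$\sum_{i\in B}b_iu_i\equiv0\pmod q.$$
In particular, at least two of the $b_i$ are coprime to $p$. Thus any $|B|-1$ of the $b_i$ have greatest common divisor $1$.

By (12) at $v=\infty$, there are $\lambda_i\in G$ with
$$\sum_{i\in B}b_i\lambda_i=0,\qquad|\lambda_i/u_i-1|\le\eta.$$
Indeed, take $\lambda_i=u_i$ except at one index maximizing $|b_iu_i|$, and solve for the remaining value.

Put $\mathsf c_i=(q,u_ir,\lambda_iI)$. By (11),
$$\|\Phi_{\mathsf c_i}-T_{u_i}\Phi_{\mathsf c}\|\le\varepsilon^2/4, \tag{13}$$
so each $\mathsf c_i$ is $\varepsilon$-extremal. Proposition 8 therefore applies to the block $B$, with
$$X_i=\frac{x\gamma_i^j}{u_iM_i(z)}.$$
Write $\Lambda_B$ and $\mathcal S_B(N)$ for the corresponding count and solution set, and put
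$$\mathcal E_B(z)=\mathbb E_N\mathbb E_x\Big|\Lambda_B-\prod_{i\in B}\phi_{\mathsf c_i}(N,X_i)\Big|.$$
Summing over the main blocks gives $\mathbb E_z\sum_B\mathcal E_B(z)\le2k^2\varepsilon$. Since $Z$ has mean at least $\delta$, we can fix $z\in Z$ with $\sum_B\mathcal E_B(z)\le3k^2\varepsilon/\delta$. Set $y=tz$.

For each $i\in B$,
$$\phi_{\mathsf c}(N,u_iX_i)\ge\operatorname{Av}_{n\in\mathsf c(N)}F_z(xn).$$
For fixed $N$, invariance shows that the right side has mean at least $\delta$ in $x$. By Jensen's inequality,
$$\mathbb E_N\mathbb E_x\prod_{i\in B}\phi_{\mathsf c}(N,u_iX_i)\ge\delta^k.$$
Together with (13), this gives
$$\mathbb E_N\mathbb E_x\Lambda_B\ge\delta^k-k\varepsilon-3k^2\varepsilon/\delta\ge\delta^k/5.$$

So there are arbitrarily large $N$ and $x$ with $\Lambda_B(z,N,x)\ge\delta^k/10$. For these, $\gg N^{|B|-1}$ tuples $n\in\mathcal S_B(N)$ have $x_i:=X_in_i\in C$ for all $i\in B$. Each of them solves the equation, because
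$$\sum_{i\in B}a_ix_iM_i(y)=x\sum_{i\in B}\frac{a_it^{d_i}\gamma_i^j}{u_i}\,n_i=\frac x\beta\sum_{i\in B}b_in_i=0.$$
Since $|B|\ge3$ and all $b_i\ne0$, a relation $X_in_i=X_{i'}n_{i'}$ with $i\ne i'$ is independent of $\sum b_in_i=0$. It therefore holds for only $O(N^{|B|-2})$ tuples. So we can choose the $x_i$ pairwise distinct.

### The other blocks

Suppose $B=\{i,i'\}$. Then $a_it^{d_i}+a_{i'}t^{d_{i'}}=0$. If $d_i=d_{i'}$, this holds because the root condition forces $a_i=-a_{i'}$. Otherwise it holds because $t=t_0$. Choose a large $x$ with $F_z(x)=1$. Then $x_i=x/M_i(z)$ and $x_{i'}=x/M_{i'}(z)$ lie in $C$ and solve the equation. They are distinct unless $M_i=M_{i'}$, which is the exception stated in Theorem B.

Suppose $|B|\ge3$ and all the $M_i$, for $i\in B$, are equal. The equation reduces to $\sum_{i\in B}a_ix_i=0$, and the root condition is Rado's condition. Lemma 2 gives arbitrarily large injective solutions in $C$.

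Finally, treat the blocks in turn, each time choosing the new $x_i$ larger than all the $y_s$ and all earlier choices. This gives a solution of (3) in $C$, which is injective apart from the stated exception. Theorems A and B are proved. ∎

## 8. Proofs of the corollaries

**Proof of Corollary C.** If all the $R_B$ vanish identically, the system is PR. Otherwise let $R$ be their greatest common divisor in $\mathbb Q[t]$, with all factors of $t$ removed. If $R$ is constant, the system is not PR.

In the remaining case, the existence of a positive rational root or a positive real root of $R$ is decidable. After rescaling $t$ and $R$, we may assume that $R$ is monic with integer coefficients. It then has a root in every $\mathbb Q_p$ if and only if it has a root modulo every positive integer. That property is decidable by the criterion of Berend and Bilu [BB]. ∎

**Proof of Corollary D.** For equation (2), take $(x_1,x_2,x_3)=(x,y,w)$, with degrees $d_i$ equal to $0,0,n$. If $a+b=0$, then $R_{[3]}=0$, and $T$ contains both $0$ and a positive number. So the equation is PR and both stated conditions hold. Otherwise the nonzero roots of $R_{[3]}$ are exactly the $t$ with $t^n\in T$. Theorem A gives the criterion over $\mathbb N$.

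A system is PR over $\mathbb Z\setminus\{0\}$ if and only if it is PR over $\mathbb N$ or over $-\mathbb N$, since the two halves can be coloured with disjoint sets of colours. Negating all variables replaces $R_B(t)$ by $\pm R_B(-t)$. This leaves the $p$-adic conditions unchanged and exchanges positive and negative real roots. The criterion over $\mathbb Z\setminus\{0\}$ follows.

It remains to check the examples. In each of them $T$ contains a positive number.

- We have $t^8-16=(t^2-2)(t^2+2)(t^2-2t+2)(t^2+2t+2)$. For odd $p$, one of $2,-2,-1$ is a square in $\mathbb Q_p$, so $16$ and $2^{12}=16\cdot2^8$ are eighth powers there. Also $33\in1+32\mathbb Z_2$ is an eighth power in $\mathbb Q_2$. This handles $T=\{16,17,33\}$ and $T=\{33,2^{12}-33,2^{12}\}$.
- For $8x+9y=34wz^2$, the elements of $T$ equal $17$, $34$ and $2$ up to rational squares. For $p\ne2,17$, one of these is a quadratic residue. Moreover $17$ is a square in $\mathbb Q_2$, and $2$ is a square in $\mathbb Q_{17}$.
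- For $2x-8y=wz^3$, the element $-8\in T$ is a cube in every $\mathbb Q_p$.

In the first three examples $T$ contains no rational $n$th power, contrary to Conjecture 1 of [FM]. ∎

The same argument, applied to Theorem B, gives the correct form of that conjecture. Consider a finite system $a_hx_h+b_hy_h=c_hw_hz_h^n$ with nonzero coefficients and every $a_h+b_h\ne0$. It is PR over $\mathbb Z\setminus\{0\}$ if and only if
$$\bigcap_h\Big\{\frac{a_h}{c_h},\ \frac{b_h}{c_h},\ \frac{a_h+b_h}{c_h}\Big\}$$
contains an $n$th power in every completion of $\mathbb Q$.
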